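# Golden-rule Lieb-Robinson bound for constrained quasiperiodic spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polylogarithmic light cone has been postulated for the quasiperiodic Rydberg blockade chain. We prove a Lieb-Robinson bound for this chain that assumes no localization and needs no small parameter. Its only extra ingredient is static random detuning of arbitrarily small width. An atom with Rabi frequency $g$ then transmits information at a rate of order $g^2$ at most, whereas the existing weak-link bounds allow the rate $|g|$. When the Rabi frequency changes sign, which includes the regime of constrained many-body localization, the averaged out-of-time-order commutator is confined to $x\lesssim\sqrt t$ and has a Gaussian tail. For random couplings with weak-link exponent $\alpha<2$, the guaranteed dynamical exponent rises from $\max(1,1/\alpha)$ to $2/\alpha$. An explicit protocol shows that the square root is optimal among bounds that hold for every detuning schedule. The polylogarithmic front itself remains unproved.

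## INTRODUCTION

Lieb-Robinson (LR) bounds limit the speed of information in lattice systems [1]. In a many-body-localized (MBL) chain with exponentially local integrals of motion, the usual linear light cone narrows to a logarithmic one [2].

Rydberg blockade chains lie outside the weakly interacting setting of that theory [3,4]. For the quasiperiodic chain, Chen, Wang and Chen [5] postulated a distinct bound for constrained MBL (cMBL),

$$\|[A(x,t),B]\|\lesssim (\ln t)^{\xi}/x^{\eta}. \tag{1}$$

They supported it by exact diagonalization and by a phenomenological derivation from commuting integrals of motion with power-law tails.

Those hypotheses do not imply (1). The Hamiltonian $\sum_{i<j}(1+j-i)^{-\eta}\sigma^z_i\sigma^z_j$ with $1<\eta<2$ satisfies them. Yet it gives $\|[\sigma^x_i(t),\sigma^x_{i+x}]\|=2|\sin(2t/(1+x)^{\eta})|$, which reaches $2$ at a time of order $x^\eta$. Thus (1) is a conjecture about the Rydberg chain. Localization in constrained chains has also been disputed numerically [6].

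What can be proved? Full localization has been established at strong disorder under a level-spacing assumption [7–9], and unconditionally for very heavy-tailed weak bonds [8]. Other results on slow transport require weak coupling [10–12], a fixed energy window [13], or heavy-tailed fields [14]. None covers the cMBL point of Ref. [5], where the longitudinal field vanishes and the interaction is infinite.

The closest result at arbitrary coupling is that of Baldwin, Ehrenberg, Guo and Gorshkov [15]. For two-site couplings $J_j$ and any set $S$ of $k$ intervening bonds, they bound the commutator by a constant times $t^k\prod_{j\in S}(4J_j)/k!$. If a fraction $u^\alpha$ of the couplings is smaller than $u$, the front $t\sim x^z$ then has $z\ge\max(1,1/\alpha)$. They also show that this exponent can be attained, even in the Frobenius norm. A sign-changing cosine has $\alpha=1$, so an estimate of this kind gives only $z\ge1$.

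Fermi's golden rule suggests more. A weak coupling $g$ should act at the rate $g^2$. Such rates underlie the coarse-grained description of weak links [16] and of dephased quasiperiodic lattices [17], but they normally require a bath with a smooth spectrum. Can they be justified in a closed chain about whose spectrum nothing is known?

We show that they can, as upper bounds, once the detunings have a probability density. The method is to integrate over the detuning of each weak atom. The integral turns the time that the atom spends flipped into a counter which cannot decrease, and this removes the interference between successive flips.

The argument has several relatives. Integration over a local potential is the idea of spectral averaging [18]. For one isolated spin, our sum rule is akin to the Zakharov-Shabat trace formula [19]. Frequency-integrated bounds appear in quantum sensing [20,21], and recording registers appear in quantum query complexity [22]. The new elements here are the many-site product inequality and the light cones that follow from it.

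## RESULTS

### Model

Consider an open chain of $L$ atoms with occupations $n_i=(1-\sigma^z_i)/2$, and set $n_0=n_{L+1}=0$. Define

$$P=\prod_i(1-n_in_{i+1}),\qquad X_i=(1-n_{i-1})\,\sigma^x_i\,(1-n_{i+1}).$$

The Hamiltonian is

$$H(t)=\sum_i\big[g_iX_i+(\Delta_i(t)+\delta_i)\,n_i\big]. \tag{2}$$

Each term commutes with the blockade projector $P$. We call the configurations in the range of $P$ *allowed*.

The $\Delta_i(t)$ are arbitrary deterministic, bounded, piecewise continuous functions. The offsets $\delta_i$ are static and independent, and $\delta_i$ has a density bounded by $\rho_i$. We permit $\rho_i=\infty$ for a site with no offset. The average over the offsets is written $\mathbb E$. The golden-rule rate of site $j$ is

$$\Gamma_j=2\pi\rho_j\,g_j^2 .$$

*Quasiperiodic chain.*—The model of Ref. [5] is (2) with $\delta_i=0$ and

$$g_i=g_x+W_x\cos(2\pi i/\phi+\phi_x),\qquad \Delta_i=-2W_z\cos(2\pi i/\phi+\phi_z), \tag{3}$$

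where $\phi$ is the golden ratio and $W_x>0$. The cMBL data were taken at $g_x/W_x=0.9$ and $W_z=0$. The diagonal MBL (dMBL) data were taken at the same $g_x$ and $W_z/W_x=8$.

*Mixed-field Ising chain.*—The upper bounds below also hold if $X_i$ is replaced by $\sigma_i^x$, $P$ is replaced by $1$, and terms $J_in_in_{i+1}$ of any strength are added. The proofs are unchanged.

*Commutators.*—Let $A$ and $B$ be nonrandom operators of norm at most one that commute with $P$. Their supports lie on opposite sides of an interval $I$ of $x$ sites. Write $A(t)=U^\dagger AU$, where $U$ is the propagator from $0$ to $t>0$. As in Ref. [5], the infinite-temperature out-of-time-order commutator (OTOC) is

$$C(t)=\tfrac12\|[A(t),B]\|_F^2,\qquad \|O\|_F^2=\frac{\mathrm{Tr}(O^\dagger OP)}{\mathrm{Tr}P}.$$

### LR bound

**Theorem 1.** *Let $S\subset I$ be any set of $k\ge1$ sites with $\rho_j<\infty$. Then*

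$$\mathbb E\,C(t)\le\prod_{j\in S}\frac{64\,\Gamma_jt}{k}. \tag{4}$$

*Moreover, for every nonrandom unit vector $\psi$,*

$$\mathbb E\,\|[A(t),B]\psi\|^2\le4\prod_{j\in S}8\,\Gamma_jt. \tag{5}$$

The right-hand sides do not involve $L$, the detunings $\Delta_i(t)$, or any coupling outside $S$.

**Theorem 2.** *Let $g_i$ be given by (3) with $|g_x|\le W_x$, and let $\rho_i\le\rho$ for all $i$. Put $p=1$ if $|g_x|<W_x$ and $p=2$ if $|g_x|=W_x$, and define $\gamma=128\pi e\,(6\pi)^{2p}\rho W_x^2$. For every phase $\phi_x$ and every choice of $\Delta_i(t)$,*

$$\mathbb E\,C(t)\le2e\exp\Big[-\min\Big\{x,\ \big(x^{2p}/\gamma t\big)^{1/(2p-1)}\Big\}\Big], \tag{6}$$

$$\mathbb E\,\|[A(t),B]\psi\|^2\le4e\exp\Big[-\min\Big\{x,\ x/(\gamma t)^{1/2p}\Big\}\Big]. \tag{7}$$

At both the cMBL and the dMBL parameters we have $p=1$. There (6) reads

$$\mathbb E\,C(t)\le 2e\,e^{-x^2/\gamma t}\qquad(x\le\gamma t).$$

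The butterfly velocity therefore vanishes and $z\ge2$, however narrow the offset distribution is. For $x\gg\sqrt{t\ln t}$, the tail lies below every power of $1/x$, and so below the tail in (1). By (7), the same front confines the dynamics from any fixed initial state, such as the Néel state.

*Derivation.*—For any function $F$ of the couplings, define

$$\nabla_jF=F-F|_{g_j=0},\qquad \nabla_S=\prod_{j\in S}\nabla_j.$$

We say that site $j$ is *off* when $g_j$ is set to zero. The analytic input is the following lemma, proved in Methods. In it, $U$ is the propagator over any time interval of length $s$.

**Lemma 1.** *Let $O$ be an operator that commutes with $P$. For each $j\in S$, assume that $O$ commutes with $n_j$ and is not a function of $\delta_j$. It may depend on the other offsets, and $\nabla_S$ acts only on $U$ and $U^\dagger$. Then*

$$\mathbb E\|\nabla_S(U^\dagger OU)\|_F^2\le\mathbb E\|O\|_F^2\prod_{j\in S}4\Gamma_js. \tag{8}$$

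*If $\|O\|\le1$ and $\varphi$ is a nonrandom vector with definite occupations on $S$, then also*

$$\mathbb E\|\nabla_S(U^\dagger OU)\varphi\|^2\le\|\varphi\|^2\prod_{j\in S}4\Gamma_js. \tag{9}$$

We prove Theorem 1 in three steps. By reflection, we may assume that $A$ lies to the left of $I$.

(i) *An off site cuts the chain.* Let $\mathcal A_j$ be the algebra of operators that are supported on the sites $i\le j$ and commute with $n_j$. When $j$ is off, the terms of (2) with $i<j$ belong to $\mathcal A_j$. All remaining terms commute with $\mathcal A_j$. Hence, for $O\in\mathcal A_j$, the operator $U^\dagger OU$ stays in $\mathcal A_j$, and its evolution involves no parameter at a site $i\ge j$.

(ii) *Arbitrary states.* By (i), $A(t)$ commutes with $B$ whenever some site of $S$ is off. Therefore $[A(t),B]=[\nabla_SA(t),B]$.

Split $\psi$ into its $2^k$ components with definite occupations on $S$. Their norms sum to at most $2^{k/2}$, and the same holds for $B\psi$. Now (9) and Minkowski's inequality give (5).

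(iii) *Time ordering.* Write $S=\{j_1<\dots<j_k\}$. For $l\le k$, say that a random operator has *level* $l$ if it lies in $\mathcal A_{j_l}$ and is a function only of the offsets $\delta_i$ with $i<j_l$. Every operator has level $k+1$. The operator $A$ has level $1$.

Divide $[0,t]$ into $k$ windows of length $s=t/k$. For one window, let $\Phi_m$ be the Heisenberg evolution with $j_m$ off, and let $\Phi_{k+1}$ be the full evolution. If $O$ has level $l$, then

$$\Phi_{k+1}O=\Phi_lO+\sum_{m=l+1}^{k+1}(\Phi_mO-\Phi_{m-1}O). \tag{10}$$

By (i), the first term has level $l$, and the term labelled $m$ has level $m$. The first term has the same Frobenius norm as $O$. Furthermore,

$$\Phi_mO-\Phi_{m-1}O=\nabla_{j_{m-1}}\Phi_mO=\nabla_{\{j_l,\dots,j_{m-1}\}}\Phi_mO .$$

The first equality holds because $g_{j_m}$ is irrelevant once $j_{m-1}$ is off. The second holds because $g_{j_{m-1}}$ is irrelevant once any of $j_l,\dots,j_{m-2}$ is off. Thus (8) applies. Raising the level from $l$ to $m$ multiplies the root-mean-square Frobenius norm by at most $\prod_{r=l}^{m-1}2(\Gamma_{j_r}s)^{1/2}$.

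Apply (10) to the $k$ windows in turn, starting with the last. This expresses $A(t)$ as a sum over sequences $1\le l_1\le\dots\le l_k\le k+1$. Terms with $l_k\le k$ commute with $B$. The remaining terms number $\binom{2k-1}{k-1}\le4^k/2$, and each has root-mean-square norm at most $\prod_{j\in S}2(\Gamma_jt/k)^{1/2}$.

All these operators commute with $P$, so $\|[O,B]\|_F\le2\|O\|_F$. Minkowski's inequality now gives

$$\mathbb E\,C(t)\le\tfrac12\,16^k\prod_{j\in S}\frac{4\Gamma_jt}{k},$$

which implies (4). ∎

*Proof of Theorem 2.*—We first count the weak sites. Measure phases on the circle $\mathbb R/\mathbb Z$, and let $\theta_0$ be a zero of the Rabi profile. Choose a Fibonacci number $q$ with $x/2<q\le x$. There is an integer $q'$ coprime to $q$ with $|1/\phi-q'/q|<q^{-2}$. Hence the phases of $q$ consecutive sites lie within $1/q$ of the $q$ distinct points of a grid of spacing $1/q$.

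For $k\le q$, it follows that at least $k$ of these phases lie within $(k/2+1)/q\le3k/x$ of $\theta_0$. For $q<k\le x$, the corresponding statement about all $x$ sites is trivial, since $3k/x>1$. Thus, for every $1\le k\le x$, the interval $I$ contains $k$ sites with

$$|g_j|\le W_x(6\pi k/x)^p,\qquad\text{so that}\qquad 64\Gamma_j\le(\gamma/e)(k/x)^{2p}. \tag{11}$$

Take $k$ to be the integer part of the minimum in (6). Then each factor in (4) is at most $1/e$, and (6) follows. The same choice with the minimum in (7), inserted in (5), gives (7). If $k=0$, use the trivial bounds $2$ and $4$. ∎

*How little randomness is needed.*—Offsets on a sparse set of sites suffice. For each $m\ge1$ with $2^{m+1}\le L$, use (11) to choose one site in $(2^m,2^{m+1}]$ with $|g_j|\le W_x(6\pi2^{-m})^p$. Give it a centered uniform offset of width $\epsilon/m^2$, and leave all other sites unperturbed. The *total* perturbation of the Hamiltonian of Ref. [5] then has operator norm below $\epsilon$, for every $L$.

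Let $A$ act on the first two sites and $B$ beyond site $x\ge4$. Use (4) with $k=1$ and the largest $m$ such that $2^{m+1}\le x$. This gives

$$\mathbb E\,C(t)\le c\,\frac{W_x^2\,t\,\ln^2x}{\epsilon\,x^{2p}}$$

with an absolute constant $c$. The exponent $z\ge2p$ is unchanged.

### LR bound for quenched disorder

**Corollary.** *Let the $g_i$ be independent and identically distributed, and independent of the offsets. Assume $\rho_i\le\rho$ and $\mathrm{Prob}(|g_i|\le u)\ge\kappa u^\alpha$ for $0<u\le1$, where $0<\alpha<2$. Averaged also over the $g_i$,*

$$\mathbb E\,C(t)\le c\exp\Big[-c'\min\Big\{x,\ \big(x^{2/\alpha}/\rho t\big)^{\alpha/(2-\alpha)}\Big\}\Big], \tag{12}$$

*where $c,c'>0$ depend only on $\kappa$ and $\alpha$.*

*Proof.* For an integer $1\le k\le\kappa x/2$, put $u=(2k/\kappa x)^{1/\alpha}$. The expected number of sites in $I$ with $|g_j|\le u$ is at least $2k$. By the Chernoff bound, there are fewer than $k$ such sites with probability at most $e^{-k/4}$. Hence (4) gives

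$$\mathbb E\,C(t)\le2e^{-k/4}+(128\pi\rho\,t\,u^2/k)^k.$$

Choose the largest admissible $k$ for which the bracket is at most $1/e$. If there is none, (12) follows from $C\le2$. ∎

For box-distributed couplings, as in the quenched Rydberg chain [3], no added offsets are needed. Whenever the box for $g_i$ contains zero and the longitudinal disorder is nonzero, we obtain $z\ge2$. The same holds for the random mixed-field Ising chain at every coupling strength, provided its transverse fields have a density bounded below near zero.

### Optimality of the bound

The next result shows that the exponent in Theorem 2 cannot be improved. Let $L\ge r+4$ with $r\ge3$, and suppose $0<|g_i|\le g_{\max}$ for $i\le r+4$. Define

$$\Sigma=\sum_{i=1}^{r+4}\frac1{|g_i|},\qquad A=\sigma^z_{r+2},\qquad B=X_2 .$$

Here the separation is $x=r-2$.

**Theorem 3.** *For every $\sigma\ge0$ there is a schedule $\Delta_i(\cdot)$ of duration $t\le c\,(\sigma+g_{\max})\Sigma^2$, with $c$ an absolute constant, such that $C(t)\ge1/8$ for all offsets with $|\delta_i|\le\sigma$. If $\sigma=0$, a duration of $9\pi\Sigma$ suffices.*

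*Proof.* As in Ref. [15], we carry one bit along the chain. Here the protocol must also respect the blockade and work without knowledge of the offsets.

Let $F_i$ be the permutation of allowed configurations that flips $n_i$ if both neighbors are empty, and otherwise does nothing. Set

$$G_i=F_iF_{i+1}F_i,\qquad G_i'=F_{i+1}F_iF_{i+1}.$$

Both exchange $n_i$ and $n_{i+1}$ when $n_{i-1}=n_{i+2}=0$. The gate $G_i$ is the identity when $n_{i+2}=1$, and $G'_i$ is the identity when $n_{i-1}=1$.

Consider seven consecutive sites, labelled $0,\dots,6$, in the configuration $a\,0\,b\,0\,0\,v\,w$ with $av=vw=0$. The rules above give

$$a0b00vw\ \xrightarrow{G_4}\ a0b0v0w\ \xrightarrow{G_2G_3'G_2}\ a0v0b0w\ \xrightarrow{G'_1}\ av00b0w\ \xrightarrow{G_3}\ av0b00w .$$

These 18 flips move the block $0b00$ one site to the right. The word obtained by deleting the block is unchanged. If that word is allowed, the condition $av=vw=0$ therefore holds again at the next step.

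Start with the block on sites $1,\dots,4$ and perform $r$ steps. Each site is addressed at most 18 times in total. Every allowed configuration with $n_1=n_3=n_4=0$ has its bit $n_2$ carried to site $r+2$. Such configurations form at least $1/8$ of all allowed ones, because emptying three sites is at most eight-to-one.

Let $V$ implement this permutation with arbitrary phases. On each of these configurations, $[V^\dagger AV,X_2]$ produces a vector of norm $2$. Thus $\|[V^\dagger AV,B]\|_F\ge1/\sqrt2$. If $\|U-V\|\le1/20$ on the range of $P$, then

$$\|[A(t),B]\|_F\ge\frac1{\sqrt2}-\frac15>\frac12,$$

and so $C(t)\ge1/8$.

Lemma 3 in Methods implements $F_i$, up to phases, with error $11\epsilon_i$ in a time at most $(2\sigma/g_i^2+\pi/|g_i|)/\epsilon_i$. Choose $\epsilon_i=1/(4000|g_i|\Sigma)$. The total error is at most $198/4000<1/20$. The total time is at most

$$72000\,\Sigma\,[2\sigma\Sigma+\pi(r+4)].$$

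Since $r+4\le g_{\max}\Sigma$, the first claim follows. For $\sigma=0$, use the resonant pulses of Lemma 3, each of duration $\pi/(2|g_i|)$. ∎

For the profile (3), the fraction of phases $\phi_x$ with $|g_i|<u$ is $O(u^{1/p})$. Discard the phases for which some $|g_i|$ is below a small multiple of $r^{-p}$. On the remaining phases, the mean of $\Sigma$ is $O(r\ln r)$ for $p=1$ and $O(r^2)$ for $p=2$. By Markov's inequality, $\Sigma$ itself obeys these estimates outside any prescribed small fraction of phases.

Theorem 3 therefore attains $t=O(x^2\ln^2x)$ for $p=1$ and $t=O(x^4)$ for $p=2$. Both match the exponent of Theorem 2.

### Dynamics hierarchy

Table I collects the signalling times for the quasiperiodic chain. Offsets of any nonzero width double the dynamical exponent that can be guaranteed.

**Table I.** Time needed for the OTOC to reach order one at distance $x$. Attainable times refer to typical $\phi_x$, and in the last column to bounded offsets.

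| Rabi profile | Attainable without offsets | Necessary with offsets | Attainable with offsets |
|---|---|---|---|
| $\lvert g_x\rvert<W_x$ | $O(x\ln x)$ | $\Omega(x^2)$ | $O(x^2\ln^2x)$ |
| $\lvert g_x\rvert=W_x$ | $O(x^2)$ | $\Omega(x^4)$ | $O(x^4)$ |

There is no conflict with the optimality statement of Ref. [15]. Its protocols may compensate every local field, whereas a schedule in (2) is fixed before the offsets are drawn.

## DISCUSSION

Offsets of the assumed kind arise naturally in tweezer arrays. Thermal motion gives each atom an independent Gaussian Doppler shift, commonly modelled as constant during one run [23]. Within the nearest-neighbor blockade model, Theorem 1 therefore constrains every detuning pulse sequence applied to such an array. The quadratic rate uses the fact that $g_jX_j$ is the only term that changes $n_j$. In sensing problems that allow additional spin flips, a Grover-type speedup reduces the corresponding time to order $|g|^{-3/2}$ [21].

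To conclude, the quasiperiodic Rydberg chain with arbitrarily weak random detuning has a light cone no wider than $\sqrt t$. The bound is uniform in the length and in the longitudinal field, and it holds whether or not the chain is localized.

Three limitations should be stated.

- The bound concerns the averaged OTOC and fixed initial states. It does not control the operator norm.
- It does not cover exactly vanishing offsets, and its constants are too large for comparison with exact diagonalization.
- It neither proves nor refutes the polylogarithmic front in (1). Theorem 3 shows that this front cannot follow from the blockade and the Rabi profile alone. A proof of (1) would have to use further properties of the static Hamiltonian.

## METHODS

### Many-site sum rule

**Lemma 2.** *Let $U$ be the propagator of (2) over an interval of length $s$, or its adjoint. Fix the offsets outside $S$. Let $\varphi$ be a fixed vector with definite occupations on $S$. Then*

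$$\int_{\mathbb R^S}\|(\nabla_SU)\varphi\|^2\prod_{j\in S}d\delta_j\ \le\ \|\varphi\|^2\prod_{j\in S}2\pi g_j^2s. \tag{13}$$

*Proof.* The adjoint is the propagator of $-H$ run backward, which again has the form (2). So it suffices to treat $U$. Normalize $\varphi$.

Let $m_j$ be whichever of the projectors $n_j$ and $1-n_j$ annihilates $\varphi$. Then $\delta_jn_j=\omega_jm_j+\text{const}$, with $\omega_j=\pm\delta_j$. The constant gives the same phase to all terms of $\nabla_SU$, so we drop it. Thus

$$H(t)=K(t)+\sum_{j\in S}(g_jX_j+\omega_jm_j),$$

where $K(t)$ commutes with every $m_j$ and does not depend on $\omega$.

*Discretization.*—Use $N$ steps of length $\tau=s/N$, and put $\zeta_j=e^{-i\tau\omega_j}$. In each step, apply the gates

$$(1-m_j+\zeta_jm_j)\,e^{-i\tau g_jX_j},\qquad j\in S,$$

in a fixed order, followed by the propagator of $K$ for that step. Call the resulting product $U_N(\zeta)$. For fixed $\omega$, the error per step is $O(\tau^2)$, so $U_N\to U$.

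The vector $U_N(\zeta)\varphi=\sum_\nu\zeta^\nu\varphi_\nu$ is a polynomial in the $\zeta_j$. Let $f_N$ be the part of it in which every exponent $\nu_j$ is at least one. By inclusion-exclusion,

$$f_N=\sum_{T\subset S}(-1)^{|T|}\,U_N(\zeta)\big|_{\zeta_j=0\text{ for }j\in T}\ \varphi .$$

Setting $\zeta_j=0$ keeps the vector in $\ker m_j$, because all other factors commute with $m_j$. On this subspace, the gate at $j$ then acts as $\cos(\tau g_jX_j)=1+O(\tau^2)$. In the limit $N\to\infty$, setting $\zeta_j=0$ is therefore the same as switching $j$ off. Consequently,

$$f_N\to(\nabla_SU)\varphi\qquad\text{for each fixed }\omega. \tag{14}$$

*Counters.*—Attach to each $j\in S$ a register with basis $|0\rangle,|1\rangle,\dots$, initially in $|0\rangle$. Replace multiplication by $\zeta_j$ with the shift $|\nu_j\rangle\mapsto|\nu_j+1\rangle$. The gate at $j$ becomes an isometry $Q_j$, and the final state is $\sum_\nu\varphi_\nu\otimes|\nu\rangle$.

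Let $E_j$ project onto $\nu_j\ge1$. The construction has three properties.

1. The isometry $Q_j$ maps the range of $E_j$ into itself.
2. Every other gate commutes with $E_j$ and with $m_j$.
3. Between gates, the component with $\nu_j=0$ lies in $\ker m_j$.

Let $\Psi$ be the state just before an application of $Q_j$. For $T\subset S$, write $E_T=\prod_{j\in T}E_j$ and $w_T=\|E_T\Psi\|^2$. If $j\notin T$, the gate leaves $w_T$ unchanged.

If $j\in T$, put $\Psi_1=E_T\Psi$ and $\Psi_0=(1-E_j)E_{T\setminus j}\Psi$. Then

$$E_TQ_j\Psi=Q_j\Psi_1+E_jQ_j\Psi_0 .$$

The two terms are orthogonal. Indeed, by property 1 and the isometry of $Q_j$,

$$\langle Q_j\Psi_1,E_jQ_j\Psi_0\rangle=\langle Q_j\Psi_1,Q_j\Psi_0\rangle=\langle\Psi_1,\Psi_0\rangle=0 .$$

By property 3, the second term has norm $\|\sin(\tau g_jX_j)\Psi_0\|\le\tau|g_j|\,\|\Psi_0\|$. Hence the gate increases $w_T$ by at most $\tau^2g_j^2\,w_{T\setminus j}$.

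Let $N_j$ be the number of applications of $Q_j$ so far. Induction over the gates gives $w_T\le\prod_{j\in T}N_j\tau^2g_j^2$ for all $T$. At the end of the circuit,

$$\sum_{\nu:\ \text{all }\nu_j\ge1}\|\varphi_\nu\|^2\le\prod_{j\in S}s\tau g_j^2 .$$

*Integration.*—Parseval's identity now yields

$$\int_{[-\pi/\tau,\pi/\tau]^S}\|f_N\|^2\,d\omega\le\prod_{j\in S}\frac{2\pi}{\tau}\,s\tau g_j^2=\prod_{j\in S}2\pi g_j^2s .$$

The cubes exhaust $\mathbb R^S$ as $N\to\infty$. Fatou's lemma and (14) give (13). ∎

### Heisenberg operators

*Proof of Lemma 1.* Since the offsets are independent with bounded densities, Lemma 2 implies

$$\mathbb E_{\delta_T}\|(\nabla_TU)\varphi\|^2\le\|\varphi\|^2\prod_{j\in T}\Gamma_js \tag{15}$$

for $T\subset S$, and likewise for $U^\dagger$. Here $\varphi$ must have definite occupations on $T$. It may depend on $\delta_T$ through a scalar phase.

At each site use the product rule $\nabla_j(FG)=(\nabla_jF)\,G|_{g_j=0}+F\,\nabla_jG$. This gives

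$$\nabla_S(U^\dagger OU)=\sum_{R\subset S}(\nabla_{S\setminus R}U^\dagger)\,O\,(\nabla_RU_R), \tag{16}$$

where $U_R$ is the propagator with the sites of $S\setminus R$ off.

Let $\varphi$ have definite occupations on $S$. Both $U_R$ and $O$ conserve the occupations on $S\setminus R$. Thus $O(\nabla_RU_R)\varphi$ has definite occupations there, and it depends on $\delta_{S\setminus R}$ only through a scalar phase. Averaging over these offsets first, (15) gives

$$\mathbb E\|(\nabla_{S\setminus R}U^\dagger)\,O\,(\nabla_RU_R)\varphi\|^2\le\mathbb E\|O(\nabla_RU_R)\varphi\|^2\prod_{j\in S\setminus R}\Gamma_js . \tag{17}$$

If $\|O\|\le1$, drop $O$ on the right and apply (15) with $T=R$. Each of the $2^{|S|}$ terms of (16) then has mean square at most $\|\varphi\|^2\prod_{j\in S}\Gamma_js$. Minkowski's inequality proves (9).

For (8), sum (17) over all allowed configurations $\varphi$. The propagators commute with $P$, and the Hilbert-Schmidt norm is invariant under the adjoint. Hence

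$$\sum_{\varphi\ \text{allowed}}\|O(\nabla_RU_R)\varphi\|^2=\sum_{\varphi\ \text{allowed}}\|(\nabla_RU_R^\dagger)\,O^\dagger\varphi\|^2 .$$

Each vector $O^\dagger\varphi$ has definite occupations on $R$ and does not depend on $\delta_R$. By (15), the expectation of this sum is at most $\mathrm{Tr}P\cdot\mathbb E\|O\|_F^2\prod_{j\in R}\Gamma_js$. Minkowski's inequality over the terms of (16) proves (8). ∎

### Flipping an atom of unknown detuning

**Lemma 3.** *Let $g_i\ne0$ and $\epsilon>0$. There is a schedule of duration at most $(2\sigma/g_i^2+\pi/|g_i|)/\epsilon$ with the following property. For all offsets bounded by $\sigma$, its propagator on the range of $P$ is within $11\epsilon$ of $F_i$ times a diagonal unitary. For $\sigma=0$, any accuracy can be reached in time $\pi/(2|g_i|)$.*

*Proof.* Fix the schedule at site $i$, and set $\Delta_l=\Lambda$ at all other sites. In the frame rotating with $\Lambda\sum_{l\ne i}n_l$, the terms $g_lX_l$ with $l\neq i$ oscillate as $e^{\pm i\Lambda t}$. One integration by parts in Duhamel's formula shows that their effect is $O(1/\Lambda)$. This holds uniformly in the bounded offsets, at fixed $L$. We may therefore omit these terms, at an arbitrarily small cost.

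All occupations except $n_i$ are then conserved. If a neighbor of $i$ is occupied, the evolution is a phase. Otherwise it is generated, up to a phase, by

$$g\sigma^x+u(t)\,n,\qquad g=g_i,\quad u=\Delta_i+\delta_i .$$

For $\sigma=0$, take $\Delta_i=0$ for a time $\pi/(2|g|)$.

In general, we use a locally adiabatic sweep, in the spirit of Ref. [24]. Let $\Delta_i$ run from $-M$ to $M$ according to

$$\dot\Delta_i=\epsilon(g^2+d^2),\qquad d=\mathrm{dist}(\Delta_i,[-\sigma,\sigma]).$$

For every $M$, the duration is at most $(2\sigma/g^2+\pi/|g|)/\epsilon$. Note that $d\le|u|$.

The gap is $\Omega=(u^2+4g^2)^{1/2}$. Pass to the instantaneous eigenbasis and remove the dynamical phases. The propagator $W$ in this frame has an off-diagonal generator with entries $\pm\lambda\exp(\pm i\int\Omega\,dt)$, where $\lambda=|g|\dot u/\Omega^2$. Put $y=\lambda/\Omega$. Integration by parts gives

$$\|W-1\|\le2\sup y+\int|\dot y|\,dt+\int y\lambda\,dt .$$

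Since $g^2+d^2\le\Omega^2$ and $d\le|u|\le\Omega$, we have

$$y\le\frac\epsilon2,\qquad \Big|\frac{dy}{du}\Big|\le\frac{5\epsilon|g|}{\Omega^2},\qquad \int\lambda\,dt\le\int_{\mathbb R}\frac{|g|\,du}{\Omega^2}=\frac\pi2 .$$

Therefore $\|W-1\|\le(1+5\pi/2+\pi/4)\epsilon<10\epsilon$.

As $M\to\infty$, the initial and final eigenbases tend to the occupation basis, with the two states exchanged. Choosing first $M$ and then $\Lambda$ large enough adds less than $\epsilon$ to the error. ∎
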